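\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\spe}{sp}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Qb}{\mathbb{Q}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\sh}{\mathbin{\sqcup\!\sqcup}}
\newcommand{\Zs}{Z^{\mathrm{sh}}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\Df}{\mathfrak{D}}
\newcommand{\Jf}{\mathfrak{J}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}

\title[Interpolation of relations among multiple zeta values]
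{Every associator relation among multiple zeta values
comes from a functional relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matsumoto asked whether the known relations among multiple zeta values
persist when a variable is allowed to be complex.
We prove that every relation implied by Drinfeld's pentagon equation
is obtained, term by term, by putting $s=0$ in a finite $\Qb$-linear
functional relation among zeta functions of root systems of type $A$.
By the recent proofs of the Deligne--Drinfeld conjecture,
this covers all motivic relations.
We count these functional relations,
show that the same statement for arbitrary homogeneous relations
is equivalent to Zagier's dimension conjecture,
and deduce an interpolation by infinite sums of Euler--Zagier functions.
An appendix gives a normal form for
zeta functions of type $A$ with one complex variable.
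\end{abstract}

\maketitle

\section{Introduction}
The zeta function of the root system $A_r$ is the series
\[
\zeta(\mathbf{s};A_r)
=\sum_{m_1,\dots,m_r=1}^\infty\ \prod_{0\le i<j\le r}
\frac1{(m_{i+1}+\dots+m_j)^{s_{ij}}},
\qquad \mathbf{s}=(s_{ij}).
\]
It continues meromorphically in all variables (see \cite{KMT-survey}).
For $r=2$ it is Tornheim's double zeta function.
Keeping only the factors $n_j=m_1+\dots+m_j$,
one gets the Euler--Zagier function
\[
\zeta(s_1,\dots,s_r)=\sum_{0<n_1<\dots<n_r}n_1^{-s_1}\cdots n_r^{-s_r}.
\]
An index $\kk=(k_1,\dots,k_r)$ of positive integers is admissible
if $k_r\ge2$, and then $\zeta(\kk)$ is a multiple zeta value
of weight $k_1+\dots+k_r$.

Matsumoto \cite[p.~161]{Matsumoto} asked whether the known relations
among these values hold only at integer points,
or are specializations of functional relations.
For finite relations among Euler--Zagier functions,
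Ikeda and Matsuoka \cite{IM} obtained a negative result.
Root systems give more room.
Tsumura \cite{Tsumura} and Nakamura \cite{Nakamura}
found relations for Tornheim's function with one complex variable,
and Onodera \cite{Onodera} extended them to three complex variables.
Komori, Matsumoto and Tsumura constructed relations from the
Weyl group symmetry (see \cite{KMT-survey})
and interpolated the finite double shuffle relations \cite{KMT-shuffle}.
Later, Hirose, Murahara and Onozuka interpolated
the sum formula \cite{HMO-sum} and Ohno's relation \cite{HMO-Ohno},
and Murahara and Onozuka \cite{MO} the cyclic relation.
Each of these works deals with a particular family.
Here we answer the question for all associator relations at once.

For an admissible index $\kk=(k_1,\dots,k_r)$
and a non-empty set $I\subset\{1,\dots,r\}$, put
\begin{equation}\label{eq:def}
\zeta_I(\kk;s)=\sum_{m_1,\dots,m_r=1}^\infty
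\frac{1}{n_1^{k_1}\cdots n_r^{k_r}}\cdot\frac1{m_I^{\,s}},
\qquad m_I=\sum_{i\in I}m_i .
\end{equation}
This converges absolutely for $\Rep(s)>-1$,
and at $s=0$ it is the defining series of $\zeta(\kk)$.
It is also a zeta function of type $A_r$.
Indeed, list the $m_i$ with $i\in I$ in decreasing order of $i$,
followed by the other $m_i$ in increasing order.
Then $n_1,\dots,n_r$ and $m_I$ are all sums of consecutive entries.
For $r=2$, the functions \eqref{eq:def} are Tornheim's.

By an \emph{associator relation} we mean a linear relation
that follows from the shuffle product and Drinfeld's pentagon equation.
The precise definition is given in \S2.

\begin{Thm}
Let $\sum_{\kk}\lambda_{\kk}\zeta(\kk)=0$, with $\lambda_{\kk}\in\Qb$,
be an associator relation of weight $k$.
Then there are rational numbers $\lambda_{\kk,I}$ such that
\begin{equation}\label{eq:main}
\sum_I\lambda_{\kk,I}=\lambda_{\kk}\quad\text{for every $\kk$},
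\qquad
\sum_{\kk,I}\lambda_{\kk,I}\,\zeta_I(\kk;s)=0
\quad\text{identically in $s$}.
\end{equation}
Here $\kk$ runs over all admissible indices of weight $k$.
\end{Thm}

We call a relation \emph{interpolable} if numbers $\lambda_{\kk,I}$
satisfying \eqref{eq:main} exist.
For example, $\zeta(1,2)=\zeta(3)$ and $4\zeta(1,3)=\zeta(4)$ come from
\begin{gather}
\zeta_{\{1\}}(1,2;s)+\zeta_{\{2\}}(1,2;s)-\zeta_{\{1,2\}}(1,2;s)=\zeta(3+s),
\label{eq:ex1}\\
2\zeta_{\{1\}}(1,3;s)+2\zeta_{\{2\}}(1,3;s)
+\zeta_{\{2\}}(2,2;s)-\zeta_{\{1,2\}}(2,2;s)=\zeta(4+s).
\label{eq:ex2}
\end{gather}

\begin{Rem}
The associator relations include duality \cite{Furusho10}
and the regularized double shuffle relations \cite{Furusho11}.
By Brown's theorem \cite{Brown} and the Deligne--Drinfeld conjecture,
proved in the preprints \cite{OpenAI,Willwacher,Hirose},
they are exactly the motivic relations (Lemma \ref{lem:motivic}).
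Thus \emph{every motivic relation is interpolable}.
The proof of the Theorem itself does not use these preprints.
\end{Rem}

\begin{Rem}
The assertion that every $\Qb$-linear relation among real multiple
zeta values of a common weight is interpolable
is equivalent to Zagier's dimension conjecture
(Proposition \ref{prop:converse}).
So the part of the interpolation problem that we leave open
is exactly this transcendence problem.
\end{Rem}

Our starting point is the work of Hirose and Sato \cite{HS}.
They derived their confluence relations by differentiating
iterated integrals in a parameter $z$
and taking a regularized limit as $z\to1$.
Furusho \cite{Furusho22} proved that these relations are equivalent
to the pentagon equation.
We observe that the Taylor coefficients of those integrals
are the Dirichlet coefficients of \eqref{eq:def}.
The identities of \cite{HS} involve products and terms that diverge
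at $z=1$, so they do not have the form \eqref{eq:main}.
What has to be shown is that the linear identities among
convergent terms already give every associator relation.

In \S2 we express the Dirichlet coefficients by harmonic sums
and treat the divergent terms.
The Theorem is proved in \S3, and its consequences are collected in \S4.
The Appendix deals with arbitrary non-negative integer exponents on $A_r$.

\section{Formal Dirichlet coefficients}
Let $\Af=\Qb\langle a,b,c\rangle$ and $\hh=\Qb\langle a,b\rangle$,
graded by length and equipped with the shuffle product $\sh$.
Let $\Af^1$ be spanned by the words not beginning with $a$,
and $\Af^0\subset\Af^1$ by those which are empty or end with $a$.
Put $\hh^i=\hh\cap\Af^i$.
We identify an index $\kk$ with the word $ba^{k_1-1}\cdots ba^{k_r-1}$.
A pair $(\kk,I)$ is identified with the word obtained from it
by changing the $i$-th letter $b$ into $c$ for each $i\in I$.
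Thus the functions \eqref{eq:def} correspond to the words of $\Af^0$
that contain $c$. Let $W$ be the span of these words.
We write $\spe(w)$ for the result of replacing $c$ by $b$ in $w\in\Af$,
and $v^c$ for the result of replacing $b$ by $c$ in $v\in\hh$.

We use the following standard facts (see \cite{IKZ}).
For the shuffle product, $\hh=\hh^1[a]$ and $\hh^1=\hh^0[b]$
are polynomial rings, and similarly $\Qb+\Af a=\Af^0[a]$.
For the harmonic product $*$, again $\hh^1=\hh^0[b]$.
When $(\hh^0,\sh)$ serves as a ring of coefficients,
we denote it by $\Hc$.
Let $u\mapsto[u]$ be the shuffle homomorphism $\hh\to\Hc$
which is the identity on $\hh^0$ and kills $a$ and $b$.
The series
\[
\Phi(X,Y)=\sum_{u}[u]\,u(X,Y),
\]
summed over the words of $\hh$, is group-like and has no linear term.
In particular $\Phi(X,Y)=1$ if $X$ and $Y$ commute.

Let $U$ be the algebra with generators $A,B,C,P,Q$ and relations
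\begin{equation}\label{eq:U}
\begin{gathered}
{[P,A]}=[P,B]=[Q,A]=0,\qquad [P,C]=[A-B,C],\\
[Q,B]=[B,C],\qquad [Q,C]=-[B,C],
\end{gathered}
\end{equation}
completed by degree. We extend its scalars as needed.
It is the completed enveloping algebra of a semidirect product,
in which the free Lie algebra on $P,Q$ acts on that on $A,B,C$.
Hence the products $v(P,Q)\,w(A,B,C)$ of words form a topological basis.
Let $\langle\xi,w\rangle$ be the coefficient of $1\cdot w(A,B,C)$
in $\xi\in U$. The pentagon equation is
\begin{equation}\label{eq:pentagon}
\Phi(A,B)\,\Phi(P,Q+C)=\Phi(P,Q)\,\Phi(A,B+C)\,\Phi(-Q,B).
\end{equation}
Drinfeld's form \cite{Drinfeld} is recovered by using $\Phi(X,-Y)$,
reversing all products, and putting
\[
P=t_{12},\quad Q=-t_{23},\quad B=-t_{34},\quad C=-t_{24},\quad
A=t_{12}+t_{13}+t_{23}.
\]
This identifies our Lie algebra with a complement of the center
in the infinitesimal braid Lie algebra $\mathfrak t_4$.

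Let $\Pf\subset\Hc$ be the homogeneous ideal generated by the coefficients
of the difference of the two sides of \eqref{eq:pentagon}.
Its elements are the \emph{associator relations}.
By \cite{Drinfeld}, the homomorphism $\zeta\colon\Hc\to\mathbb{R}$
kills $\Pf$.

For a word $w=(\kk,I)$ of $\Af^1$, where $I$ may be empty, put
\[
L_w(t,z)=\sum_{m_1,\dots,m_r=1}^\infty
\frac{t^{n_r}z^{m_I}}{n_1^{k_1}\cdots n_r^{k_r}},
\qquad L_1=1.
\]
This is the iterated integral from $0$ to $t$, read from left to right,
in which $a,b,c$ stand for $dt/t$, $dt/(1-t)$, $z\,dt/(1-tz)$.
For $v\in\hh^1$ we write $L_v=\Li_v(t)$.
These polylogarithms are linearly independent over $\Cb(t)$.
We may therefore define a ring homomorphism
\[
\ev\colon\ \mathcal O=\bigoplus_v\Qb[t]\Li_v(t)\longrightarrow\Hc,
\qquad t\mapsto1,\quad \Li_v(t)\mapsto[v].
\]
As $t\to1$, an element $g\in\mathcal O$ equals a polynomial in $\log(1-t)$
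with constant term $\zeta(\ev g)$, up to $o(1)$.
So if $g$ has a finite limit, that limit is $\zeta(\ev g)$.

The ring $\mathcal O$ is stable under $g\mapsto\int_0^t g\,dt$.
To see this, integrate $t^j\Li_v$ by parts and use induction on $v$.
The primitive of $(j+1)t^j$ is taken to be $t^{j+1}$ if $v$ ends with $a$,
and $t^{j+1}-1$ if $v$ ends with $b$.
By division of polynomials, $\mathcal O$ is also stable under
integration against $dt/(1-t)$, and against $dt/t$ when $g(0)=0$.
Consequently $L_w\in\mathcal O[[z]]$, and we can put
\[
F_w(z)=\ev L_w(t,z)=\sum_{N\ge0}f_w(N)z^N\in\Hc[[z]].
\]
The map $w\mapsto F_w$ is a shuffle homomorphism.
We have $F_u=[u]$ and $F_{u^c}=\Li_u(z)$ for $u\in\hh^1$.
For $w=(\kk,I)\in W$, letting $t\to1$ gives
\begin{equation}\label{eq:Dirichlet}
\zeta_I(\kk;s)=\sum_{N\ge1}\zeta(f_w(N))\,N^{-s}.
\end{equation}

The first lemma is the differential formula used in \cite{HS},
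written as a generating series and with formal coefficients.

\begin{Lem}\label{lem:reduction}
For $w\in\Af^1$,
\begin{equation}\label{eq:reduction}
F_w(z)=\sum_v\bigl\langle\Phi(A,B)\,v(P,Q+C),\,w\bigr\rangle\Li_v(z),
\end{equation}
where $v$ runs over the words of $\hh^1$.
\end{Lem}

\begin{proof}
We work in the right $U$-module $U/(AU+PU+QU)$,
whose basis consists of the words of $\Af^1$.
Put $G=\sum_wL_w(t,z)\,w(A,B,C)$ and
\[
\Omega_1=A+\frac{t}{1-t}B+\frac{tz}{1-tz}C,\qquad
\Omega_2=P+\frac{z}{1-z}Q+\frac{tz}{1-tz}C.
\]
Then $t\partial_tG=G\Omega_1$ and
$z\partial_z\Omega_1=t\partial_t\Omega_2$. By \eqref{eq:U},
\[
[\Omega_1,\Omega_2]
=\left\{\frac{tz}{1-tz}\Bigl(1+\frac t{1-t}+\frac z{1-z}\Bigr)
-\frac{tz}{(1-t)(1-z)}\right\}[B,C]=0.
\]
Hence $D=z\partial_zG-G\Omega_2$ satisfies $t\partial_tD=D\Omega_1$.
It vanishes at $t=0$, so $D=0$ by induction on the degree.

Expand in $z$ and apply $\ev$. The series $F=\ev G$ then satisfies
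\[
z\partial_zF=F\Bigl(P+\frac z{1-z}(Q+C)\Bigr),\qquad F(0)=\Phi(A,B).
\]
These conditions determine $F$, degree by degree.
Since $\Phi(A,B)P=P\Phi(A,B)$ is zero in our module,
they are satisfied by $\Phi(A,B)\sum_v\Li_v(z)\,v(P,Q+C)$.
\end{proof}

For a commutative $\Qb$-algebra $R$,
we regard $R\otimes\hh^1$ as a submodule of $R[[z]]$ by $v\mapsto\Li_v(z)$.
This map is injective,
because the $\Li_v$ are independent and have rational coefficients.
Lemma \ref{lem:reduction} says that $w\mapsto F_w$ is a
weight-preserving map $\Af^1\to\Hc\otimes\hh^1$.
For $w\in W$ we have $F_w(0)=0$. Therefore
\begin{equation}\label{eq:lower}
F_w\in\bigoplus_{j<k}\Hc_j\otimes\hh^1_{k-j}\qquad(w\in W_k),
\end{equation}
where subscripts denote the weight.

Write $\Li_v(z)=\sum_Nh_v(N)z^N$ and $H_v(N)=\sum_{0\le n\le N}h_v(n)$.
The $H_v$ are the multiple harmonic sums, and $H_uH_v=H_{u*v}$.
For a non-empty index $u$ and $v\in\hh^1$, define $u\circ v\in\hh^1$ by
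\[
h_{u\circ v}(N)=h_u(N)H_v(N).
\]
It is a combination of indices whose last entry is at least that of $u$.
Below, $\sum_{l=l'l''}$ is the sum over all ways to cut an index $l$
into two indices, possibly empty.

For an index $l=(l_1,\dots,l_r)$, put
\[
T_l(N)=\ev\sum_{N<n_1<\dots<n_r}\frac{t^{n_r}}{n_1^{l_1}\cdots n_r^{l_r}},
\qquad T_\emptyset(N)=\ev t^N=1.
\]
The sum results from applying the integrations prescribed by $l$ to $t^N$.
It therefore lies in $\mathcal O$, and
\begin{equation}\label{eq:marked}
f_{u^cl}(N)=h_u(N)T_l(N).
\end{equation}
We call $u^cl$ a \emph{marked word} if the index $u$ is non-empty
and $ul$ is admissible.
Clearly $T_l(0)=[l]$. For $l\ne\emptyset$ and $N\ge1$ we have
\begin{equation}\label{eq:tail}
T_l(N-1)-T_l(N)=N^{-l_1}T_{(l_2,\dots,l_r)}(N).
\end{equation}
Induction on $N$ now gives
\begin{equation}\label{eq:cut}
\sum_{l=l'l''}H_{l'}(N)T_{l''}(N)=[l].
\end{equation}
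Finally, define $e_j\in\hh^1_j$ by
$\sum_jH_{e_j}(N)x^j=\prod_{n=1}^N(1-x/n)^{-1}$.

\begin{Lem}\label{lem:two}
Let $u=u_-a$ and $v$ be admissible indices, and let $j\ge0$.
The elements
\[
w_1=u^c\sh v-\sum_{v=v'v''}(u\circ v')^c\,v'',\qquad
w_2=(u_-^c\sh b^j)\,a-(u\circ e_j)^c
\]
belong to $W$ and satisfy $F_{w_1}=F_{w_2}=0$. Moreover,
\begin{equation}\label{eq:D}
\spe(w_1)=u\sh v-u*v,\qquad
\spe(w_2)=(u_-\sh b^j)\,a-u\circ e_j .
\end{equation}
\end{Lem}

\begin{proof}
The coefficient of $z^N$ in $F_{u^c\sh v}$ is $h_u(N)[v]$.
So $F_{w_1}=0$ by \eqref{eq:marked} and \eqref{eq:cut}.
Sorting the variables of $H_v$ according to whether they exceed
the last variable of $H_u$,
we get $u*v=\sum_{v=v'v''}(u\circ v')v''$. This gives \eqref{eq:D}.

Next put $\beta_N=\ev\int_0^t\tau^{N-1}(1-\tau)^{-x}d\tau\in\Hc[[x]]$.
Since $\sum_jx^j\Li_{b^j}(\tau)=(1-\tau)^{-x}$, we have
\[
\sum_jx^jf_{(u_-^c\sh b^j)a}(N)=h_{u_-}(N)\beta_N=h_u(N)\,N\beta_N .
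\]
Integration by parts, with the primitive $\tau^N-1$ of $N\tau^{N-1}$,
yields $N\beta_N=1+x(\beta_1+\dots+\beta_N)$.
Hence $N\beta_N=\prod_{n=1}^N(1-x/n)^{-1}$, and $F_{w_2}=0$.
\end{proof}

For $u=v=(2)$ and $j=1$, the elements $w_2$ and $w_1$
give \eqref{eq:ex1} and \eqref{eq:ex2}.
Let $\Df\subset\Hc$ be the ideal generated by the elements \eqref{eq:D}.

Let $Z\colon\Hc\to R$ be a homomorphism of $\Qb$-algebras.
It extends to an $R$-linear shuffle homomorphism
$\Zs\colon R\otimes\hh^1\to R[T]$ with $b\mapsto T$.
If $Z$ kills $\Df$, it also extends to an $R$-linear harmonic homomorphism
$Z^*\colon R\otimes\hh^1\to R[T]$ with $b\mapsto T$.
We view $F_w$ as an element of $R\otimes\hh^1$
by applying $Z$ to its coefficients.

The next lemma is the regularization theorem of \cite{IKZ}.
The idea of deducing it from convergent relations is due to
Kaneko and Yamamoto \cite{KY},
whose integral--series identity contains $\spe(w_2)$.

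\begin{Lem}\label{lem:reg}
Suppose that $Z$ kills $\Df$, and let $F\in R\otimes\hh^1$.
If one of $\Zs(F)$ and $Z^*(F)$ is independent of $T$,
then they are equal.
\end{Lem}

\begin{proof}
Taking the logarithm of
$\sum_jH_{b^j}(N)x^j=\prod_{n=1}^N(1+x/n)$, we see that
$\sum_jZ^*(b^j)x^j=\gamma(x)e^{xT}$ with $\gamma(x)\in1+xR[[x]]$.
Define an $R$-linear bijection $\rho$ of $R[T]$ by
$\rho(\gamma(x)e^{xT})=e^{xT}$. It fixes the constants,
so it suffices to show that $\Zs=\rho Z^*$.

This is clear on the words $b^j$.
Every other word of $\hh^1$ is $ub^j$ with $u=u_-a$ admissible, and
\begin{align*}
\sum_jub^jx^j
&=\Bigl(\sum_jb^jx^j\Bigr)\sh\sum_j(-x)^j(u_-\sh b^j)\,a\\
&=\Bigl(\sum_jb^jx^j\Bigr)*\sum_j(-x)^j\,u\circ e_j .
\end{align*}
Indeed, these two equalities express the identities
\begin{align*}
\sum_jx^j\Li_{ub^j}(t)
&=(1-t)^{-x}\int_0^t\Li_{u_-}(\tau)(1-\tau)^{x}\frac{d\tau}{\tau},\\
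\sum_jx^jH_{ub^j}(M)
&=\prod_{n=1}^M\Bigl(1+\frac xn\Bigr)
\sum_{N\le M}h_u(N)\prod_{n=1}^N\Bigl(1+\frac xn\Bigr)^{-1}.
\end{align*}
Apply $\Zs$ to the first and $Z^*$ to the second.
The right-hand factors have the same image in $R[[x]]$,
because $Z$ kills $\Df$. The claim follows.
\end{proof}

We can now rewrite every formally convergent series
in terms of words that converge individually.

\begin{Lem}\label{lem:span}
Suppose that $Z$ kills $\Df$.

$(1)$ If $w$ is a marked word, then $\Zs(F_w)=Z(\spe w)$.

$(2)$ Let $F\in R\otimes\hh^1$ satisfy $F(0)=0$ and $\Zs(F)\in R$.
Then $F$ is an $R$-linear combination of the $F_w$ with $w$ marked.
\end{Lem}

\begin{proof}
(1) Define $l^\dagger\in\hh^1$ recursively by $\emptyset^\dagger=1$ and
$\sum_{l=l'l''}(l')^\dagger*l''=0$ for $l\ne\emptyset$.
Inverting \eqref{eq:cut}, and its analogue for sums truncated at $M\ge N$,
we obtain
\begin{align*}
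T_l(N)&=\sum_{l=l'l''}H_{(l')^\dagger}(N)\,[l''],\\
\sum_{N<n_1<\dots<n_r\le M}n_1^{-l_1}\cdots n_r^{-l_r}
&=\sum_{l=l'l''}H_{(l')^\dagger}(N)\,H_{l''}(M).
\end{align*}
Let $w=u^cl$. Multiply both identities by $h_u(N)$,
and sum the second over $N\le M$. This gives
\[
F_w=\sum_{l=l'l''}[l'']\otimes\bigl(u\circ(l')^\dagger\bigr),\qquad
ul=\sum_{l=l'l''}l''*\bigl(u\circ(l')^\dagger\bigr).
\]
Each $l''$ is empty or admissible.
Hence $Z^*(F_w)=Z^*(ul)=Z(ul)$, and Lemma \ref{lem:reg} applies.

(2) By Lemma \ref{lem:reg}, $Z^*(F)$ is a constant $\kappa\in R$.
Since $\hh^1=\hh^0[b]$ for the harmonic product,
the kernel of $Z^*$ is the harmonic ideal generated by
the elements $v-Z(v)$ with $v\in\hh^0$.
Write $F=\sum_Nf(N)z^N$.
Then $\sum_{N\le M}f(N)-\kappa$ is an $R$-linear combination of
the sequences $H_u(M)\{H_v(M)-Z(v)\}$.
By \eqref{eq:cut}, it is a combination of
the images under $Z$ of the sequences $H_u(M)T_l(M)$,
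with $l$ admissible and non-empty.

For $N\ge1$, formula \eqref{eq:tail} gives
\begin{multline*}
H_u(N)T_l(N)-H_u(N-1)T_l(N-1)\\
=h_u(N)T_l(N)-h_{(u,l_1)}(N)T_{(l_2,\dots,l_r)}(N).
\end{multline*}
The first term on the right is zero if $u$ is empty.
Apart from this case, both terms belong to marked words,
by \eqref{eq:marked}.
As $f(0)=0$, the assertion follows.
\end{proof}

\section{Proof of Theorem}
We first show that the words of $W$ suffice to test the pentagon equation.
This is a variant of the theorem of Furusho \cite{Furusho22}.
We need it for these words alone and over rings with nilpotents,
so we give a direct proof.

\begin{Lem}\label{lem:pentagon}
Let $Z\colon\Hc\to R$ be a homomorphism of $\Qb$-algebras.

$(1)$ If $Z$ kills $\Pf$, then $\Zs(F_w)=Z(\spe w)$ for all $w\in W$.

$(2)$ If $\Zs(F_w)|_{T=0}=Z(\spe w)$ for all $w\in W$,
then $Z$ kills $\Pf$.
\end{Lem}

\begin{proof}
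We write $\Phi$ also for its image over $R$. Put
\begin{gather*}
E=\Phi(A,B+C)^{-1}\Phi(P,Q)^{-1}\Phi(A,B)\Phi(P,Q+C),\\
E_T=e^{-TQ}E\,e^{T(Q+C)}.
\end{gather*}
These elements are group-like, and they become $1$ when $A=B=C=0$.
Hence they are series in $A,B,C$ alone.
The pentagon equation says that $E=\Phi(-Q,B)$.

The coefficient of $v\in\hh^1$ in $\Phi(X,Y)e^{TY}$ is $\Zs(v)$,
since both are shuffle homomorphisms and they agree on $\hh^0$ and on $b$.
A word $v$ beginning with $a$ would contribute zero to \eqref{eq:reduction},
because $P$ commutes with $A$ and $B$.
As $Q$ commutes with $A$ and $B+C$, we obtain for $w\in\Af^0$
\begin{align}
\Zs(F_w)
&=\bigl\langle\Phi(A,B)\Phi(P,Q+C)e^{T(Q+C)},w\bigr\rangle\nonumber\\
&=\bigl\langle\Phi(P,Q)e^{TQ}\Phi(A,B+C)E_T,w\bigr\rangle
=\bigl\langle\Phi(A,B+C)E_T,w\bigr\rangle.
\label{eq:E}
\end{align}
On the other hand, $Z(\spe w)=\langle\Phi(A,B+C),w\rangle$.

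(1) By \eqref{eq:U}, the Lie algebra generated by $Q,B,C$
is spanned by $Q$ and the Lie polynomials in $B,C$.
If $E=\Phi(-Q,B)$, it follows that $E_T$ is a series in $B,C$.
Since $w$ ends with $a$, only the constant term of $E_T$
contributes to \eqref{eq:E}.

(2) By assumption, the group-like series $\Phi(A,B+C)E$ and $\Phi(A,B+C)$
have the same coefficients on $W$.
They agree on $\hh^0$, because $F_u=[u]$ there,
and on the word $a$, because neither has a linear term.
Since $\Qb+\Af a=\Af^0[a]$, they agree on every word ending with $a$.
Induction on the length shows that $\langle E,w\rangle=0$
for all such words $w$.

Any word containing $a$ has the form $w'a\nu$, with $\nu$ a word in $b,c$.
The product $w'a\sh\nu$ equals $w'a\nu$ plus words having fewer letters
after the last $a$.
As $E$ is group-like, induction on the length of $\nu$
gives $\langle E,w'a\nu\rangle=0$. Thus $E$ is a series in $B,C$.

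Now consider the substitution $P\mapsto0$, $A\mapsto-Q$,
with $Q,B,C$ fixed.
It respects \eqref{eq:U}, because $[Q+B,C]=0$.
It fixes $E$, by what we have just proved.
Applying it to the definition of $E$, we find
\[
E=\Phi(-Q,B+C)^{-1}\Phi(0,Q)^{-1}\Phi(-Q,B)\Phi(0,Q+C)=\Phi(-Q,B).
\qedhere
\]
\end{proof}

We turn to the Theorem. Put
\[
K=\{w\in W: F_w\in\Pf\otimes\hh^1\},\qquad \Jf=\spe(K).
\]
The space $K$ is graded and stable under shuffle multiplication by $\hh^0$.
Hence $\Jf$ is a homogeneous ideal of $\Hc$.
Lemma \ref{lem:two}, and Lemma \ref{lem:pentagon}\,(1) for $R=\Hc/\Pf$, give
\[
\Df\subset\Jf\subset\Pf.
\]
We claim that $\Jf_k=\Pf_k$ for all $k$.
Assume this in all weights less than $k$,
and let $Z$ be the projection onto
$R=\Hc/(\Jf+\bigoplus_{j>k}\Hc_j)$. It kills $\Df$. Put
\[
\delta(w)=\Zs(F_w)|_{T=0}-Z(\spe w)\qquad(w\in W).
\]
By Lemma \ref{lem:pentagon}\,(2),
the claim in weight $k$ follows once we show $\delta=0$.

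Let $w\in W_m$. If $m>k$, then $\delta(w)\in R_m=0$.
Suppose that $m\le k$.
Over the ring $\Hc/\Pf$, the series $F_w$ satisfies the hypothesis of
Lemma \ref{lem:span}\,(2), by Lemma \ref{lem:pentagon}\,(1).
Taking homogeneous components and lifting the coefficients to $\hh^0$,
we can write
\[
w=w_0+\sum_{i\ge1}u_i\sh w_i,
\]
where $w_0\in K_m$, $u_i\in\hh^0$, and the $w_i$ with $i\ge1$ are marked.
Lemma \ref{lem:span}\,(1), now over $R$, gives
$\delta(u_i\sh w_i)=Z(u_i)\delta(w_i)=0$.

It remains to treat $w_0$.
By \eqref{eq:lower}, the coefficients of $F_{w_0}$ lie in
$\Pf_j$ with $j<k$, and these spaces equal $\Jf_j$ by induction.
So $F_{w_0}$ vanishes over $R$.
Also $\spe(w_0)\in\Jf$ by definition.
Hence $\delta(w_0)=0$, and the claim is proved.

Finally, let $\sum\lambda_{\kk}\kk\in\Pf_k$.
By the claim it equals $\spe(w)$ for some
$w=\sum\lambda_{\kk,I}\,(\kk,I)\in K_k$.
This is the first condition in \eqref{eq:main}.
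Every $f_w(N)$ lies in $\Pf$ and is therefore killed by $\zeta$.
The second condition follows from \eqref{eq:Dirichlet}
and analytic continuation. \qed

\begin{Rem}
The identity \eqref{eq:main} holds for each Dirichlet coefficient separately.
So $m_I^{-s}$ may be replaced by any bounded function of $m_I$.
The choice $\chi(m_I)m_I^{-s}$ gives a twist by a Dirichlet character.
The choice
\[
m_I^{-s}\sum_{m_I<N_1<\dots<N_p}N_1^{-s_1}\cdots N_p^{-s_p}
\]
gives a relation in $p+1$ complex variables
among zeta functions of type $A$.
\end{Rem}

\section{Application}
Let $\Zc_k$ be the $\Qb$-span of the multiple zeta values of weight $k$,
with $\Zc_0=\Qb$.
Let $\Nf_k$ be the kernel of $\zeta\colon\Hc_k\to\Zc_k$.
Then $\Nf=\bigoplus_k\Nf_k$ is an ideal containing $\Pf$.
Define $d_k$ by $\sum_kd_kx^k=1/(1-x^2-x^3)$.
Zagier's conjecture states that $\dim\Zc_k=d_k$ for all $k$.
We begin by recording a consequence of results in the literature.

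\begin{Lem}\label{lem:motivic}
The ideal $\Pf$ is the ideal of relations among
motivic multiple zeta values.
In particular, $\dim(\Hc/\Pf)_k=d_k$.
\end{Lem}

\begin{proof}
Let $\mathcal M$ be the algebra of motivic multiple zeta values.
These values satisfy the pentagon equation (see \cite[Chapter 25]{Andre}),
so there is a graded surjection $\Hc/\Pf\to\mathcal M$.
By Brown \cite{Brown}, $\mathcal M$ is the tensor product of a polynomial
ring on one generator of weight $2$
and the shuffle algebra on letters of weights $3,5,7,\dotsc$.
It is thus a polynomial algebra, and $\dim\mathcal M_k=d_k$.

The indecomposables of $\Hc/\Pf$ in weight $k\ge2$ are dual to
the Lie polynomials of degree $k$ that satisfy
the linearized pentagon equation.
For $k=2$ this space has dimension at most $1$.
For $k\ge3$ it is the weight $k$ part of
the Grothendieck--Teichm\"uller Lie algebra \cite{Furusho10}.
That Lie algebra is free on one generator in each weight $3,5,7,\dotsc$
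\cite{OpenAI,Willwacher,Hirose}.
Hence the surjection is bijective on indecomposables.
Since $\mathcal M$ is a polynomial algebra, it is an isomorphism.
\end{proof}

Our first application counts the linear relations
among the functions \eqref{eq:def}.

\begin{Prop}\label{prop:dimension}
For $k\ge2$, the functions $\zeta_I(\kk;s)$ of weight $k$
span a $\Qb$-vector space of dimension
\[
\sum_{j=0}^{k-2}(2^{k-j-1}-1)\dim\Zc_j .
\]
\end{Prop}

\begin{proof}
Take $R=\Hc/\Nf=\bigoplus_j\Zc_j$.
By \eqref{eq:Dirichlet} and the independence of the $\Li_v$,
our space is isomorphic to the image of $W_k$ in $(R\otimes\hh^1)_k$.
By Lemmas \ref{lem:pentagon}\,(1) and \ref{lem:span}\,(2),
this image consists of the $F$ with $F(0)=0$ and $\Zs(F)\in R$.
The map $F\mapsto F-\Zs(F)$ identifies it with the kernel of the surjection
\[
\Zs\colon(R\otimes\hh^1)_k\longrightarrow\bigoplus_{j\le k}\Zc_jT^{k-j}.
\]
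The formula follows, since $\dim\hh^1_0=1$ and
$\dim\hh^1_i=2^{i-1}$ for $i\ge1$.
\end{proof}

Next we prove a converse of the Theorem.

\begin{Prop}\label{prop:converse}
$(1)$ Suppose that $\Nf_j=\Pf_j$ for all $j\le k-2$.
Then a relation of weight $k$ is interpolable
if and only if it is an associator relation.

$(2)$ The following statements are equivalent.
\begin{itemize}
\item[(a)] Every $\Qb$-linear relation among multiple zeta values
of a common weight is interpolable.
\item[(b)] Every such relation is an associator relation.
\item[(c)] $\dim\Zc_k=d_k$ for all $k$.
\end{itemize}
\end{Prop}

\begin{proof}
(1) One direction is the Theorem.
For the other, let $w\in W_k$ give a functional relation.
By \eqref{eq:Dirichlet}, $F_w\in\Nf\otimes\hh^1$.
By \eqref{eq:lower} and the hypothesis,
the image of $F_w$ over $\Hc/\Pf$ is $\xi\otimes b$
for some $\xi$ of weight $k-1$.
Lemma \ref{lem:pentagon}\,(1) then gives $\xi T=Z(\spe w)$.
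Hence $Z(\spe w)=0$, that is, $\spe(w)\in\Pf$.

(2) The Theorem shows that (b) implies (a).
The converse follows from (1) by induction on the weight.
Lemma \ref{lem:motivic} gives the equivalence of (b) and (c).
\end{proof}

\begin{Rem}
Since $d_j\le1$ for $j\le4$, the hypothesis of (1) holds for $k\le6$.
For instance, if $\zeta(3)^2/\pi^6$ were rational,
the resulting linear relation of weight $6$ would not be interpolable.
\end{Rem}

The interpolation of the sum formula in \cite{HMO-sum}
is an infinite sum of Euler--Zagier functions.
The last application shows that every associator relation
has an interpolation of this kind.
For $I\subset\{1,\dots,r\}$ and $j\ge0$,
define integers $\mu_I(\mathbf p)$ by
\[
\Bigl(\sum_{i\notin I}(n_i-n_{i-1})\Bigr)^j
=\sum_{p_1+\dots+p_r=j}\mu_I(\mathbf p)\,n_1^{p_1}\cdots n_r^{p_r},
\qquad n_0=0.
\]
We write $(s)_j=s(s+1)\cdots(s+j-1)$.

\begin{Prop}\label{prop:EZ}
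Let $\lambda_{\kk,I}$ be as in the Theorem, and put
\[
S_j(s)=\sum_{\kk,I}\lambda_{\kk,I}
\sum_{p_1+\dots+p_r=j}\mu_I(\mathbf p)\,
\zeta(k_1-p_1,\dots,k_{r-1}-p_{r-1},k_r-p_r+j+s),
\]
where $r$ is the length of $\kk$. For $\Rep(s)>-1$,
\[
\sum_{\kk}\lambda_{\kk}\,\zeta(k_1,\dots,k_{r-1},k_r+s)
+\sum_{j=1}^\infty\frac{(s)_j}{j!}S_j(s)=0.
\]
The sum over $j$ converges absolutely,
and each of its terms vanishes at $s=0$.
\end{Prop}

\begin{proof}
Put $\sigma=\Rep(s)$ and $y=1-m_I/n_r$.
In \eqref{eq:def}, expand
\[
m_I^{-s}=n_r^{-s}\sum_{j\ge0}\frac{(s)_j}{j!}y^j .
\]
Choose $0<\varepsilon<1+\sigma$.
As $|(s)_j|/j!\ll(j+1)^{\sigma-1}$,
the sum of the absolute values of the terms is
$\ll n_r^{-\sigma}(n_r/m_I)^{\max(\sigma,\varepsilon)}
\le n_r^{\max(0,\varepsilon-\sigma)}$.
The last exponent is less than $1$,
so we may sum over $m_1,\dots,m_r$ first.
Each Euler--Zagier series that occurs converges absolutely,
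because $n_1^{p_1}\cdots n_r^{p_r}\le n_r^j$.
Now apply \eqref{eq:main}.
\end{proof}

\appendix
\section{A normal form for zeta functions of type $A$}
The relations of Tsumura and Nakamura, like ours,
have one complex variable and integers in the other places.
Lemma \ref{lem:reduction} reduces the functions \eqref{eq:def}
to Euler--Zagier functions.
We show here that this is possible for arbitrary non-negative exponents.
Put $\Zc=\sum_k\Zc_k$.

\begin{Prop}\label{prop:normal}
Fix $0\le i<j\le r$ and integers $k_{\mu\nu}\ge0$.
Put $s_{ij}=k_{ij}+s$, and $s_{\mu\nu}=k_{\mu\nu}$ for the other pairs.
Suppose that $\zeta(\mathbf s;A_r)$ converges for large $\Rep(s)$.
Then there is a unique finite expansion
\[
\zeta(\mathbf s;A_r)=\sum_{l,p}\lambda_{l,p}\,\zeta(l,\,s+p),
\qquad\lambda_{l,p}\in\Zc,
\]
where $l$ runs over all indices, possibly empty, and $p\in\Zb$.
If $(i,j)=(0,r)$, the $\lambda_{l,p}$ are rational.
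\end{Prop}

Thus a linear relation with coefficients in $\Zc$ among such functions
is equivalent to finitely many relations in $\Zc$.
The proof alternates partial fractions with translations of
the summation variables.
Translations of this kind were used by Anzai and Sumino \cite{AS}.

\begin{proof}
Let $\mathcal S$ be the $\Qb$-span of the sequences $N^{-p}H_l(N-1)$,
$N\ge1$, with $p\in\Zb$.
These sequences are linearly independent over $\Cb$.
Indeed, after division by a high power of $N$,
finitely many of them become the coefficients of distinct polylogarithms.
This proves uniqueness.
The space $\mathcal S$ is stable under multiplication by $N^{\pm1}$
and under summation over $1\le n<N$.
The latter is immediate for $p>0$.
For $p\le0$ it follows from Faulhaber's formula,
by induction on the length of $l$.

Consider data $D=(r,(k_{\mu\nu}),i,j)$,
where we now allow $r=0$ and $i=j$ and assume no convergence.
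For $x\in\Zb^{r+1}/\Zb(1,\dots,1)$, put
\[
g(x)=\prod_{k_{\mu\nu}>0}(x_\nu-x_\mu)^{-k_{\mu\nu}},\qquad
\ell(x)=x_j-x_i,\qquad \theta(x)=x_r-x_0.
\]
Let $\chi$ be the indicator function of the real cone $x_0<\dots<x_r$.
For $N\ge0$ and $\varepsilon>0$, put
\[
c_D(N,\varepsilon)=\sum_{\ell(x)=N}\chi(x)g(x)e^{-\varepsilon\theta(x)}.
\]
Suppose that $i<j$, so that $c_D(0,\varepsilon)=0$.
We derive a recursion which lowers $r+\sum k_{\mu\nu}$.
Join $\mu$ and $\nu$ by an edge when $k_{\mu\nu}>0$.

If $i$ and $j$ are connected,
then $\ell$ is a signed sum of the forms $x_\nu-x_\mu$ along a path. Hence
\begin{equation}\label{eq:A1}
N\,c_D(N,\varepsilon)=\sum_{D'}\pm c_{D'}(N,\varepsilon),
\end{equation}
where each $D'$ arises from $D$ by lowering one exponent by $1$.

Otherwise, let $v$ be the indicator vector of the component containing $j$.
Then $g(x+v)=g(x)$ and $\ell(v)=1$.
On lattice points, $\chi(x\pm v/2)-\chi(x)$ is a sum of
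indicator functions of relatively open proper faces of the cone.
If $x_\mu=x_\nu$ on such a face, with $\mu<\nu$,
then $v_\mu\ne v_\nu$, and so $k_{\mu\nu}=0$.
The sum over the face is therefore some $c_{D'}$ with smaller $r$
and the same total exponent.
Put $y=e^{-\varepsilon\theta(v)}$.
Replacing $x$ by $x+v$ in the sum formed with $\chi(x-v/2)$,
we get for $N\ge1$
\[
c_D(N,\varepsilon)+c^-(N,\varepsilon)
=y\,\{c_D(N-1,\varepsilon)+c^+(N-1,\varepsilon)\},
\]
where $c^\pm$ are finite sums of such $c_{D'}$. Consequently
\begin{equation}\label{eq:A2}
c_D(N,\varepsilon)=\sum_{n=0}^{N-1}y^{N-n}c^+(n,\varepsilon)
-\sum_{n=1}^{N}y^{N-n}c^-(n,\varepsilon).
\end{equation}

First let $\ell=\theta$.
This condition is inherited by all the $D'$, and all sums are finite,
so we may take $\varepsilon=0$.
For $r=0$ we have $c_D(N,0)=\delta_{N0}$.
Induction with \eqref{eq:A1} and \eqref{eq:A2} shows that
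$(c_D(N,0))_{N\ge1}\in\mathcal S$. This proves the last assertion.

For general $D$, we claim that as $\varepsilon\to0$
there is an asymptotic expansion
\[
c_D(N,\varepsilon)\sim\sum_{p\ge p_0}\sum_{q=0}^{q_0}
c_{pq}(N)\,\varepsilon^p(\log\varepsilon)^q,
\]
in which $p_0,q_0$ do not depend on $N$, $c_{pq}(0)\in\Zc$,
and $(c_{pq}(N))_{N\ge1}\in\Zc\cdot\mathcal S$.

If $i=j$, only $N=0$ occurs.
By the case $\ell=\theta$, the function $c_D(0,\varepsilon)$
is then a rational combination of the $\Li_l(e^{-\varepsilon})$
and their derivatives.
Each $\Li_l(e^{-\varepsilon})$ is a polynomial in $\log\varepsilon$
whose coefficients are convergent power series over $\Zc$.
This follows inductively from its differential equation,
the constants of integration being regularized multiple zeta values.
So the claim holds for $i=j$.
For $i<j$ it follows by induction from \eqref{eq:A1} and \eqref{eq:A2},
since the Taylor coefficients of $y^{N-n}$ belong to $\Qb[N,n]$.

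Under the hypothesis of the proposition,
$c_D(N,\varepsilon)$ increases to a finite limit as $\varepsilon\to0$.
This limit is the coefficient of $N^{-s}$ in $\zeta(\mathbf s;A_r)$,
and it must equal $c_{00}(N)$.
As $c_{00}\in\Zc\cdot\mathcal S$, the expansion exists.
\end{proof}

\end{document}
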